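\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\real}{\mathbb R}
\newcommand{\ex}{{\bf E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\smallskip}

\title{Disjoint Hamilton cycles in random geometric graphs\\ with any distribution bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the hitting time theorem for Hamilton cycles in random geometric graphs needs no regularity of the underlying distribution. Sample $n$ points from any probability measure that dominates a fixed positive multiple of the volume on a cube, a Lipschitz domain or a closed manifold of dimension at least $2$. The measure may be singular in part and may depend on $n$. With probability $1-n^{-c}$, the geometric graph becomes Hamiltonian at the same radius as it becomes $2$-connected. Moreover, simultaneously for all $k\le c\log n$ with $kn$ even, as soon as it is $k$-connected it contains $\lfloor k/2\rfloor$ Hamilton cycles and, for odd $k$, a perfect matching, all edge-disjoint. Some lower bound on the measure is necessary, and in this generality the order $\log n$ is best possible. We also prove a conjecture of P\'erez-Gim\'enez and Wormald on packing linear forests.
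\end{abstract}

\section{Introduction}

Place $n$ points uniformly at random in the unit square and join pairs in order of increasing distance. Penrose~\cite{Pe03} asked whether, asymptotically almost surely (a.a.s.), a Hamilton cycle appears at the moment of $2$-connectivity. D\'\i az, Mitsche and P\'erez~\cite{DMP} found the sharp threshold. They closed their paper with Penrose's question and with the problem of treating arbitrary distributions of the vertices, which they expected to be much harder than the uniform case.

Penrose's question was answered by Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW} and by P\'erez-Gim\'enez and Wormald~\cite{PW}. Say that a graph has property $\cA_k$ if it contains $\lfloor k/2\rfloor$ Hamilton cycles and, when $k$ is odd, a perfect matching, all pairwise edge-disjoint. It is shown in~\cite{PW}, and for cubes of any fixed dimension in~\cite{MPW}, that for fixed $k$ the property $\cA_k$ a.a.s.\ arrives together with $k$-connectivity. This is the geometric counterpart of a theorem of Bollob\'as and Frieze~\cite{BF}.

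These proofs are for uniform points, and they begin from precise knowledge of the threshold and of the last obstructions to connectivity. Comparable information on connectivity is available for continuous positive densities on smooth domains; see Penrose and Yang~\cite{PY}. In another direction, the recent proof of Chv\'atal's toughness conjecture~\cite{Tough} implies that every geometric graph of sufficiently large constant connectivity is Hamiltonian. It requires toughness $10^{29}$, and so does not apply at the moment of $2$-connectivity.

In this paper we prove the hitting time theorem for every distribution that is bounded below. For example, one per cent of the mass may be uniform and the rest chosen by an adversary who knows $n$. In this generality the last small cut may enclose many vertices, and the minimum degree may be of order $\log n$ long before the graph is connected. Our proof does not locate the threshold beyond a constant factor. It also allows $k$ to grow with $n$, which the results above do not, even for uniform points.

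Fix $d\ge2$. A metric space $\Omega$ is {\em admissible} if it is one of the following:
\begin{enumerate}
\item the cube $[0,1]^d$ with an $\ell_p$ norm, $1\le p\le\infty$;
\item the closure of a bounded connected Lipschitz domain in $\real^d$ with a strictly convex norm, or with any norm if the boundary is $C^1$;
\item a closed connected Riemannian manifold of dimension $d$.
\end{enumerate}
We write $\vol$ for the normalised volume on $\Omega$ and $B(x,R)$ for a closed ball in $\Omega$. Let $X_1,\ldots,X_n$ be independent points with a common Borel law $\mu$ on $\Omega$. The graph $G(r)$ has vertex set $\{1,\ldots,n\}$, and $i,j$ are adjacent when $\dist(X_i,X_j)\le r$. We identify vertices with their positions, although several may share a position.

\begin{thm}\label{t:main}
For every admissible $\Omega$ and every $\alpha>0$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$ and $\mu$ is any probability measure with $\mu\ge\alpha\,\vol$, then with probability at least $1-n^{-c}$ both of the following hold.
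\begin{description}
\item{(i)} The least $r$ for which $G(r)$ is Hamiltonian equals the least $r$ for which it is $2$-connected.
\item{(ii)} For every $r$ and every $1\le k\le c\log n$ with $kn$ even, if $G(r)$ is $k$-connected then it has property $\cA_k$.
\end{description}
\end{thm}

Property $\cA_k$ forces minimum degree at least $k$. So (ii) gives an equality of hitting radii whenever minimum degree $k$ and $k$-connectivity arrive together, as they do for uniform points and fixed $k$~\cite{Pe99}. For general $\mu$ and $k\ge3$ we claim only the implication stated.

We deduce Theorem~\ref{t:main} from a version in which the lower bound is required at a single scale. This version also applies to densities with zeros and to purely singular measures.

\begin{thm}\label{t:scale}
For every admissible $\Omega$ there is $\eta>0$ such that, for every $\alpha>0$, there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $0<\rho\le c$, and suppose that
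\begin{equation}\label{e:mass}
n\,\mu\big(B(x,\eta\rho/4)\big)\ge\alpha\log n\qquad\text{for all }x\in\Omega .
\end{equation}
Then with probability at least $1-n^{-c}$, statement (ii) of Theorem~\ref{t:main} holds for all $r\ge\rho$.
\end{thm}

The tightest places for the cycles are cliques of vertices of low degree. A {\em linear forest} is a disjoint union of paths. A {\em $k$-system} at a vertex set $J$ consists of $\lfloor k/2\rfloor$ linear forests and, for odd $k$, a matching, pairwise edge-disjoint, such that all their edges meet $J$ and each vertex of $J$ has degree $2$ in every forest and degree $1$ in the matching.

\begin{lem}\label{l:forests}
Let $1\le j\le k$ and $\ell=k-j+1$. Let $J$ be a clique of order $j$ in a graph. Suppose that each vertex of $J$ has at least $\ell$ neighbours outside $J$, and that any two vertices of $J$ together have at least $\ell+1$. Then there is a $k$-system at $J$ that uses every edge inside $J$.
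\end{lem}

P\'erez-Gim\'enez and Wormald~\cite{PW} proved this when some vertex of $J$ has an additional neighbour, and conjectured that this hypothesis can be removed. They supply the additional neighbour by a calculation specific to uniform points. We have no substitute for that calculation, so we need the conjecture itself.

Section~\ref{s:prob} shows that, once the graph is connected, two small cuts with non-adjacent interiors do not occur close together. Section~\ref{s:forests} proves Lemma~\ref{l:forests}. In Section~\ref{s:build} we construct the cycles deterministically and deduce both theorems. Section~\ref{s:examples} gives examples showing the limits of the results.

\section{Properties of the random point set}\label{s:prob}

We use only three facts about the space.

\begin{lem}\label{l:geom}
For admissible $\Omega$ there are $\Gamma\ge2$ and $0<\eta<1/10$ such that the following hold.
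\begin{description}
\item{(G1)} $\Gamma^{-1}R^d\le\vol\,B(x,R)\le\Gamma R^d$ for all $x$ and all $R$ up to the diameter of $\Omega$.
\item{(G2)} For all small enough $R$ and all $x$, any two points at distance $R$ from $x$ are joined by a curve whose distance from $x$ stays in $[R/\Gamma,\Gamma R]$.
\item{(G3)} Fix any $\Lambda$ and let $r>0$ be small enough. Let $A_1,A_2\subseteq\Omega$ be finite and nonempty, at distance greater than $r$ from each other, with $A_1\cup A_2$ of diameter at most $\Lambda r$. Then, possibly after interchanging $A_1$ and $A_2$, there is $y\in\Omega$ with
\[
\eta r<\dist(y,A_1)\le(1-\eta)r,\qquad \dist(y,A_2)>(1+\eta)r .
\]
\end{description}
\end{lem}

\begin{proof}
The space is compact and locally bi-Lipschitz equivalent to a closed Euclidean half-space. This gives (G1), and reduces (G2) to the half-space. There, as $d\ge2$, each of two given points can move along its sphere centred at $x$ to the ray from $x$ in the inward normal direction. We then join them along that ray.

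For (G3), first let $\Omega\subseteq\real^d$. A unit vector $v$ is {\em exposed} if some linear functional $\phi$ satisfies $\phi(v)=1$ and $\phi<1$ on the rest of the unit ball. Near any point of $\Omega$ there is an exposed $v$ such that $x+\tau v\in\Omega$ for all nearby $x\in\Omega$ and all small $\tau\ge0$. Indeed, for a strictly convex norm all unit vectors are exposed, and $\Omega$ is locally an epigraph. For the cube we take $\pm e_1$ if $p=1$ and a sign vector if $p=\infty$. For a $C^1$ boundary, the exposed vectors form a symmetric spanning set by Straszewicz's theorem, so one of them points strictly inwards. By compactness finitely many vectors $v$ suffice, and for small $r$ one of them serves all of $A_1\cup A_2$.

If $w\ne0$ and $\phi(w)\ge0$, then $\Vert v+w\Vert>1$. By compactness there is $0<\sigma<1$, common to our finitely many vectors, such that
\[
\Vert v+w\Vert\ge1+\sigma\qquad\text{whenever }\phi(w)\ge0\text{ and }\Vert w\Vert\ge1/2 .
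\]
Let $a$ maximise $\phi$ on $A_1\cup A_2$, say $a\in A_1$, and put $y=a+(1-\sigma/2)rv$. Applying $\phi$ shows that $\dist(y,A_1)=(1-\sigma/2)r$. Taking $w=(a-a')/r$ for $a'\in A_2$ gives $\dist(y,A_2)\ge(1+\sigma/2)r$. So $\eta=\sigma/10$ works, with room to spare. On a manifold we apply the Euclidean argument in normal coordinates, which distort the distances involved by a factor tending to $1$ as $r\to0$.
\end{proof}

For the rest of this section we assume~(\ref{e:mass}), with $\eta$ from Lemma~\ref{l:geom} and, without loss of generality, $\alpha\le1$. All constants, including implicit ones, depend only on $\Omega$ and $\alpha$. We take $\rho$ small enough and $n$ large enough in terms of them. Put
\[
\beta=\alpha/16,\qquad\theta=\beta/16,\qquad t=\gamma\log n,
\]
where $0<\gamma\le\alpha/4$ is a constant such that $(2/\theta)^t\le n^{\beta/4}$. We use Chernoff's bound in the following form: a binomial or Poisson variable with mean $m$ is at most $m/2$ with probability at most $e^{-m/8}$.

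Take a maximal set of {\em centres} at pairwise distances greater than $\eta\rho/2$. Partition $\Omega$ into {\em cells} according to the nearest centre, breaking ties by a fixed order. Each cell has diameter at most $\eta\rho$ and contains a ball of radius $\eta\rho/4$. Its expected number of points is therefore at least $\alpha\log n$, and there are at most $n$ cells. By (G1), a ball of radius $R\ge2\rho$ meets $O((R/\rho)^d)$ cells, and it contains at least a constant times $(R/\rho)^d$ cells if $R$ is at most the diameter of $\Omega$. A cell is {\em sparse} if it contains at most $t$ of the points.

\begin{lem}\label{l:basic}
There are constants $b\ge16$ and $L$ such that, with probability $1-O(1/n)$:
\begin{enumerate}
\item every ball of radius $b\rho/4$ contains at least $\log n$ points, and $G(b\rho)$ is $k$-connected for all $k\le\log n$;
\item no ball of radius $\rho\log n$ contains more than $L$ sparse cells.
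\end{enumerate}
\end{lem}

\begin{proof}
Choose $b$ so that the ball of radius $b\rho/8$ about each centre contains at least $32/\alpha$ cells. Each of these balls has fewer than $\log n$ points with probability at most $n^{-4}$, and every ball of radius $b\rho/4$ contains one of them. Now delete fewer than $\log n$ vertices. Between two surviving vertices take a sequence of points of $\Omega$ with steps at most $b\rho/2$, and replace each by a surviving vertex within distance $b\rho/4$. This gives a walk in $G(b\rho)$.

Let $L=\lceil24/\alpha\rceil$. Given $L+1$ cells are all sparse with probability at most $n^{-3}$, by Chernoff's bound applied to their union. Only $n^{1+o(1)}$ such families of cells fit in a ball of radius $\rho\log n$.
\end{proof}

\begin{lem}\label{l:zones}
There is a constant $\Lambda$ such that, whenever statement 2 of Lemma~\ref{l:basic} holds, the cells can be partitioned into a nonempty {\em sea} and some {\em zones} as follows.
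\begin{enumerate}
\item No sea cell is sparse, and any two sea cells are joined by a sequence of sea cells in which consecutive cells have intersecting closures.
\item Each zone has diameter at most $\Lambda\rho$, and distinct zones are at distance greater than $3b\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
We maintain a family of balls $B(x_i,R_i)$, with each sparse cell assigned to an index $i$ and contained in the open ball of radius $R_i/\Gamma$ about $x_i$. Begin with a ball of radius $\Gamma b\rho$ at the centre of each sparse cell. If two balls satisfy $\dist(x_i,x_j)\le3\Gamma(R_i+R_j)$, with $R_i\ge R_j$, replace both by $B(x_i,7\Gamma^2R_i)$. This preserves the containment. A ball with $w$ assigned cells has radius at most $(7\Gamma^2)^{w-1}\Gamma b\rho$. The first ball with $w>L$ would have $w\le2L$, and hence radius less than $\rho\log n$, which is impossible. So the process ends with all radii at most $\Lambda\rho/2$, where $\Lambda=2(7\Gamma^2)^L\Gamma b$, and with
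\begin{equation}\label{e:apart}
\dist(x_i,x_j)>3\Gamma(R_i+R_j)\qquad(i\ne j).
\end{equation}

Let $\Omega'$ be the complement of the open balls of radius $R_i$ about the $x_i$. It is nonempty, since $\Omega$ is connected and these balls are small and disjoint. Join two points of $\Omega'$ by a curve. For each $i$ in turn, use (G2) to replace the part between its first and last visits to $B(x_i,R_i)$. By~(\ref{e:apart}) the new part misses all the other balls, so the final curve avoids the sparse cells. Thus $\Omega'$ lies in one path component of the complement of the sparse cells.

Let the sea consist of the cells meeting this component. Statement 1 follows because the component is connected. Any other cell misses $\Omega'$, so it lies in exactly one $B(x_i,R_i)$, and we put it in the $i$th zone. Statement 2 follows from~(\ref{e:apart}).
\end{proof}

For a vertex set $A$, let $N(A)$ be the set of its neighbours outside $A$. Two vertex sets {\em touch} if they intersect or are joined by an edge. The next lemma is the main probabilistic statement.

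\begin{lem}\label{l:touch}
With probability $1-O(n^{-\beta/4})$, the following holds for every $r\ge\rho$ at which $G(r)$ is connected. If $A_1,A_2$ are nonempty vertex sets with $|N(A_1)|\le t$ and $|N(A_2)|\le t$, and $A_1\cup A_2$ has diameter at most $\Lambda\rho$, then $A_1$ and $A_2$ touch.
\end{lem}

We cannot compute the probability of a small cut, so we compare it with other unknown probabilities. Two sets that do not touch force a sparse cell which is of no use to one of them. Such a configuration is polynomially less likely than a single small cut. Falgas-Ravry~\cite{FR} used a comparison of this kind for small components of uniform nearest neighbour graphs. In turn, a small cut is not much more likely than a disconnection. For this we thin the sample and then restore its intensity, in the spirit of the thinning and sprinkling method described in~\cite{CHS}. The following inequality makes the restoration cheap for every measure.

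Let $\cP_\lambda$ be a Poisson process with intensity $\lambda n\mu$. For a Borel set $U$, let $E_U(r)$ be the event that $U$ contains a point of the process, and that no point of the process in $U$ is within distance $r$ of one outside $U$. Write $p_U(\lambda,r)$ for its probability under $\cP_\lambda$.

\begin{lem}\label{l:jensen}
For $0<\lambda\le1$ we have $p_U(\lambda,r)\le p_U(1,r)^{\lambda^2}$.
\end{lem}

\begin{proof}
Let $p(\lambda_1,\lambda_2)$ be the probability of $E_U(r)$ when the intensity is $\lambda_1n\mu$ inside $U$ and $\lambda_2n\mu$ outside. Conditioning on the points inside, or on the points outside, gives
\[
p(\lambda_1,\lambda_2)=\ex\big[Ie^{-\lambda_2W}\big]
=\ex\big[e^{-\lambda_1Y}(1-e^{-\lambda_1Z})\big].
\]
Here $I$ indicates that there is an inside point, and $W$ is the $n\mu$-measure of the part of $\Omega\setminus U$ within distance $r$ of the inside points. Likewise $Y$ and $Z$ are the $n\mu$-measures of the parts of $U$ within, and not within, distance $r$ of the outside points.

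Let $q\ge1$. The first expression and Jensen's inequality give $p(\lambda_1,q\lambda_2)\ge p(\lambda_1,\lambda_2)^q$. Since $1-z^q\ge(1-z)^q$ on $[0,1]$, the second gives $p(q\lambda_1,\lambda_2)\ge p(\lambda_1,\lambda_2)^q$. Apply both with $q=1/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:touch}]
Let $\cU$ be the family of unions of cells that have diameter at most $(\Lambda+2b)\rho$. Then $|\cU|=O(n)$. Define
\[
\Phi(r)=\sum_{U\in\cU}p_U(1,r),
\]
a non-increasing, right-continuous function of $r$.

Suppose that $r\le b\rho$ and $\Phi(r)>n^{\beta/4}$. The event $E_U(r)$ depends only on the points within distance $r$ of $U$. Hence $\cU$ splits into a bounded number of classes, in each of which these events are independent under $\cP_1$. Using the class of largest total probability, we see that no $E_U(r)$ occurs with probability at most $\exp(-c'n^{\beta/4})$, for a constant $c'>0$. Conditioning on $|\cP_1|=n$ multiplies this by $O(\sqrt n)$. If some $E_U(r)$ occurs for our sample, then $G(r)$ is disconnected unless all points lie in $U$, and statement 1 of Lemma~\ref{l:basic} excludes that. So $G(r)$ is connected with probability $O(1/n)$, uniformly in such $r$.

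By Lemma~\ref{l:basic}, it follows that $\Phi(b\rho)\le n^{\beta/4}$. Let $r_0$ be the least $r\in[\rho,b\rho]$ with $\Phi(r)\le n^{\beta/4}$. Letting $r$ increase to $r_0$ shows that, with probability $1-O(1/n)$, no $G(r)$ with $\rho\le r<r_0$ is connected. A pair $A_1,A_2$ that violates the conclusion in $G(r)$, for some $r\ge r_0$, also violates it in $G(r_0)$. It thus suffices to bound the probability of the event $F$ that $G(r_0)$ contains such a pair.

Suppose that $F$ holds. Apply (G3) with radius $r_0$, and let $Q$ be the cell containing $y$. All of $Q$ is within distance $r_0$ of a vertex of $A_1$, and $Q$ contains no vertex of $A_1$. Its vertices therefore lie in $N(A_1)$, so $Q$ is sparse. Also, every point of $Q$ is at distance greater than $r_0$ from $A_2$. Let $U$ be the union of the cells that meet $A_2$. Then $Q\cap U=\emptyset$ and $U\cup Q\in\cU$. Cells induce cliques, so all vertices in $U$ belong to $A_2\cup N(A_2)$.

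Put $\lambda=1-2\theta$, and let $M$ be an independent Poisson variable of mean $\lambda n$. We realise $\cP_\lambda$ as a uniformly random $M$-subset of the sample if $M\le n$, and by adding fresh points otherwise. With probability $1-o(1)$ we have $n/2\le M\le(1-\theta)n$. So, given a sample in $F$, the process $\cP_\lambda$ retains a specified vertex of $A_2$ and none of $N(A_2)$ with probability at least
\[
\tfrac14(\theta/2)^t\ge\tfrac14n^{-\beta/4}.
\]
When this happens, $\cP_\lambda$ satisfies the following.
\begin{description}
\item{(a)} It has at most $t$ points in $Q$.
\item{(b)} It has a point in $U$, and its points in $U$ are at distance greater than $r_0$ from every point of the set $Q$ and from all its points outside $U\cup Q$.
\end{description}

Now fix $U$ and $Q$. Event (a) has probability at most $n^{-\beta}$, as the mean number of points in $Q$ is at least $(\alpha/2)\log n$. Event (b) is determined by the process outside $Q$, so it is independent of (a), and it implies $E_U(r_0)$. For each nonempty $U$ there are boundedly many choices of $Q$. By Lemma~\ref{l:jensen} and H\"older's inequality,
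\[
\sum_{U\in\cU}p_U(\lambda,r_0)\le\sum_{U\in\cU}p_U(1,r_0)^{1-4\theta}
\le|\cU|^{4\theta}\,\Phi(r_0)^{1-4\theta}=O(n^{\beta/2}).
\]
Hence $F$ has probability $O(n^{\beta/4}\,n^{-\beta}\,n^{\beta/2})=O(n^{-\beta/4})$.
\end{proof}

\section{Packing linear forests around a clique}\label{s:forests}

Write $h=\lfloor k/2\rfloor$. We recall Walecki's decomposition of $K_{k+1}$ on the vertex set $\mathbb Z_k\cup\{\infty\}$. The {\em class} of an edge $xy$ is $x+y$, and that of $x\infty$ is $2x$, both modulo $k$. For $0\le i<h$, give colour $i$ to the classes $2i$ and $2i+1$. This colour forms the Hamilton cycle $\infty,i,i+1,i-1,i+2,i-2,\ldots$. For odd $k$ the remaining class $-1$ is a perfect matching, and it receives the {\em matching colour}.

Like~\cite{PW}, we inherit the colouring of $J$ from this decomposition and colour the outgoing edges greedily. The additional neighbour in~\cite{PW} is needed at the last vertex. We replace it by reserving, for certain colours, a path end that the last vertex cannot see, and by treating the colours at that vertex in a different order.

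\medskip\noindent
{\bf Proof of Lemma~\ref{l:forests}.}
The case $j=1$ is immediate, so let $j\ge2$. List $J$ as $v_j,v_{j-1},\ldots,v_1$, beginning with the vertices that have exactly $\ell$ outside neighbours. In this order, choose a set $B_u$ of $\ell$ outside neighbours of $v_u$ such that, for $u<j$,
\[
B_u\ne B_{u+1},\qquad\text{and}\qquad B_u\ne B_j\ \text{ if }\ell\ge2 .
\]
For vertices with exactly $\ell$ outside neighbours this holds by hypothesis. For the others there are at least $\ell+1$ choices, which is enough.

Delete the vertices $0,\ldots,\ell-1$ from the coloured $K_{k+1}$. Identify $-u$ with $v_u$ for $u<j$, and $\infty$ with $v_j$. Each cycle colour now forms a linear forest on $J$. A deleted edge from $v_u$ to $x\in\{0,\ldots,\ell-1\}$ leaves a {\em stub} of {\em rank} $x$ at $v_u$, with the colour of that edge. We must place the $\ell$ stubs at each $v_u$ on the $\ell$ edges from $v_u$ to $B_u$, keeping every cycle colour a linear forest and the matching colour a matching.

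Suppose we are treating a cycle colour at $v_u$. Let $Y\subseteq B_u$ consist of the vertices whose edge to $v_u$ is still uncoloured, and let $e$ be the number of edges of this colour meeting $Y$. An outside vertex is {\em blocked} if it has degree $2$ in this colour, or is the other end of the path of this colour containing $v_u$. At most $\lceil e/2\rceil$ vertices of $Y$ are blocked. We claim the following.
\begin{description}
\item{(S1)} One stub can be placed if $e\le2|Y|-2$.
\item{(S2)} Two stubs can be placed if $e\le2|Y|-3$, and the first may go to any $y\in Y$ of degree at most $1$ in this colour.
\end{description}
Statement (S1) is clear. In (S2) such a $y$ exists, and $v_u$ has no edge of this colour yet. If $y$ has degree $1$, then (S1) applies to the second stub and $Y\setminus\{y\}$. If $y$ has degree $0$, then $y$ becomes the other end of the path containing $v_u$, and some vertex of $Y\setminus\{y\}$ has degree at most $1$.

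We next locate the stubs. For $u<j$, the stub of rank $x$ at $v_u$ has class $x-u$, and $\ell-k\le x-u\le\ell-2$. For colour $i$ put
\[
o=\begin{cases}-2i-1&\text{if }2i+1<\ell,\\ k-2i-1&\text{if }2i+1\ge\ell,\end{cases}
\qquad m=o+\ell .
\]
The stubs of colour $i$ at $v_u$ then have those of the ranks $u-o$ and $u-o-1$ that lie in $[0,\ell-1]$. Call the colour {\em late} if $o>0$, {\em short} if $o<0$ and $m<j$, and {\em long} if $o<0$ and $m\ge j$. Among $v_1,\ldots,v_{j-1}$, the colour has two stubs at each $v_u$ with $o<u<m$, and one at each of $v_o$ and $v_m$ when these indices are in range. The matching colour has a stub of rank $u-1$ at $v_u$ for $u\le\min(\ell,j-1)$.

\step{Step 1. The vertices $v_1,\ldots,v_{j-1}$}

Treat these vertices in order, and the stubs at each in decreasing order of rank. When we reach a colour whose highest rank at the vertex is $x$, we have $|Y|=x+1$. We impose two rules.
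\begin{description}
\item{(R1)} For a short colour, fix $w\in B_m\setminus B_j$. Avoid $w$ at $v_1,\ldots,v_{m-1}$, and place the stub at $v_m$ on $v_mw$.
\item{(R2)} For a late or long colour with $m\le j$, ensure when treating $v_{m-1}$ that the colour meets a vertex of $B_{m-1}\setminus B_m$.
\end{description}

For the matching colour at $v_u$ we have $|Y|=u$, and only $u-1$ outside vertices are matched. For a short or long colour at $v_u$ with $u<m$, we have $e\le2u-2$, and at least $u+1$ vertices of $Y$ remain even if $w$ is excluded. So (S2) applies. Short colours exist only if $\ell\ge2$, so the vertex $w$ in (R1) exists. The edge $v_mw$ is available because the stub at $v_m$ has the highest rank.

For a late colour, $e=0$ at $v_o$. At $v_{o+x}$ with $1\le x\le\ell-1$ we have $e\le2x-1=2|Y|-3$, so (S2) applies. Rule (R2) can be met, for late and long colours alike, because $Y=B_{m-1}$ at $v_{m-1}$: take a vertex of $B_{m-1}\setminus B_m$, and use it first if the colour does not yet meet it. Finally, a late colour reaches $v_m$ with $2\ell-1$ outside edges, one of which misses $B_m$ by (R2). As $|Y|=\ell$ there, (S1) applies.

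\step{Step 2. The vertex $v_j$}

We first bound the number of blocked vertices in $B_j$. In a short colour, $v_1,\ldots,v_{m-1}$ have no edges inside $J$, and the rest of $J$ is a path from $v_m$ to $v_j$. By (R1) this path ends at $w\notin B_j$. Each outside vertex of degree $2$ joins two of $v_1,\ldots,v_{m-1}$, and there is no cycle. So at most $\max(0,m-2)$ vertices of $B_j$ are blocked. Here $m\not\equiv\ell\pmod2$.

A late colour $i\le\ell-1$ has highest rank $2i+1-\ell$ at $v_{j-1}$. It therefore has $2g-1$ outside edges and blocks at most $g$ vertices, where $g=2i+2-\ell\equiv\ell\pmod2$.

In each case below we choose an integer $q\ge0$ with $q\not\equiv\ell\pmod2$. We leave until last the short colours with $m\le q$ and the late colours with $g<q$. All positive values of $m$ and $g$ of the right parity in these ranges will occur, each for one colour with a single stub at $v_j$. The bounds $\max(0,m-2)$ and $g$ for these $q$ colours are then exactly $0,1,\ldots,q-1$. If we treat the colours in decreasing order of their bounds, $|Y|$ always exceeds the bound by one, and we finish. It remains to place the other stubs first.

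\smallskip\noindent
{\em Case 1: $\ell<j$.} Then $\ell\le h$, and the stubs at $v_j$ have colours $0,\ldots,\ell-1$, one each. Take $q=\ell-1$. The only other colour is $\ell-1$, which is late with $m=j$. By (R2), statement (S1) applies to it.

\smallskip
If $\ell\ge j$, each long colour has $2j-2$ outside edges and two stubs at $v_j$. Each short or late colour has an odd number of stubs at the other vertices, and hence one at $v_j$. Subject to parity, $m$ ranges over $1\le m\le j-1$ for the short colours, and $g$ ranges over $1\le g\le2h-\ell$ for the late ones.

\smallskip\noindent
{\em Case 2: $\ell\ge j$ and $k$ is odd.} Then $\ell\equiv j\pmod 2$ and $2h-\ell=j-2$. Take $q=j-1$. Treat the long colours first. For them $|Y|\ge j+2$, so (S2) applies. Then place the matching stub, for which $|Y|=j$ and only $j-1$ outside vertices are matched.

\smallskip\noindent
{\em Case 3: $\ell\ge j$ and $k$ is even.} Then $\ell\not\equiv j\pmod2$ and $2h-\ell=j-1$, and there is a long colour with $m=j$. Take $q=j-2$. First treat the long colours with $m>j$, for which $|Y|\ge j+3$. Next treat the late colour with $g=j-1$, for which $|Y|=j+1$. Then treat the long colour with $m=j$. Now $|Y|=j$, and (R2) gives $e\le2j-3$, so (S2) applies.
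\qed

\begin{lem}\label{l:clique}
Let $J$ be a clique in a $k$-connected graph with more than $k$ vertices outside $J$. Then there is a $k$-system at $J$.
\end{lem}

\begin{proof}
Let $j=|J|\ge1$. If $j\le k$, then Lemma~\ref{l:forests} applies. Indeed, all degrees are at least $k$, and two vertices of $J$ with at most $\ell$ outside neighbours together would be cut off by at most $\ell+j-2=k-1$ vertices.

Let $j>k$. Menger's theorem gives a matching of size $k$ from $J$ to its complement. Since we may relabel $J$, it suffices to find in $K_j$ a family of $h$ edge-disjoint Hamilton paths with $2h$ distinct ends. For odd $k$ we also need a matching, edge-disjoint from the paths, that covers these ends and misses at most one vertex.

If $j$ is even, deleting $\infty$ from the decomposition of $K_{j+1}$ gives $j/2\ge\lceil k/2\rceil$ Hamilton paths with distinct ends. For odd $k$, a spare path contains a perfect matching.

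If $j=2f+1$, then $K_j$ decomposes into $f\ge\lceil k/2\rceil$ Hamilton cycles. As noted in~\cite{PW}, some matching has one edge in each. For odd $f$ take the edges $\{x,x+1\}$ with $x=0,2,\ldots,2f-2$. For even $f$ take those with $x=0,2,\ldots,f-2$ and $x=f+1,f+3,\ldots,2f-3$, together with $\{2f-1,\infty\}$. Deleting these edges from $h$ of the cycles gives the paths. For odd $k$, a spare cycle contains a matching that misses any one prescribed vertex.
\end{proof}

\section{Constructing the cycles and the matching}\label{s:build}

The construction joins cycles along a tree of cliques, as in~\cite{DMP,BBKMW,PW}. Here, however, we know nothing about the shape of the graph inside a zone, and must recover its structure from the conclusion of Lemma~\ref{l:touch}.

\begin{lem}\label{l:build}
For every integer $C\ge1$ there is $K_0$ such that the following holds for all $k\ge1$ and $t\ge K_0k$. Let $G$ be a $k$-connected graph on $n$ vertices, with $kn$ even. Suppose its vertices are partitioned into cliques, called cells, and the cells into a nonempty sea and some zones, such that:
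\begin{description}
\item{(D1)} each cell has neighbours in at most $C$ other cells, each zone has at most $C$ cells, and no cell meets the closed neighbourhoods of two zones;
\item{(D2)} each sea cell has at least $t$ vertices, and the sea is connected under the relation of being completely joined;
\item{(D3)} any two nonempty vertex sets in the same zone, each with at most $t$ neighbours, touch.
\end{description}
Then $G$ has property $\cA_k$.
\end{lem}

\begin{proof}
Put $K=100C^2$ and $K_0=K^{2C+2}$. By Walecki's decomposition we may assume that $G$ is not complete.

For each zone, the pigeonhole principle gives $s\in\{k,K^2k,\ldots,K^{2C}k\}$ such that every cell of the zone is either {\em small}, with at most $s$ vertices, or {\em large}, with at least $K^2s$. Note that $K^2s\le t$. Sea cells are also called large. A cell that meets the closed neighbourhood of the zone is given {\em scale} $s$, and cells that receive no scale in this way are given scale $k$.

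Vertices in small cells are {\em exceptional}; a zone has at most $Cs$ of them. An exceptional vertex $v$ is {\em light} if it has fewer than $Ks$ neighbours in every cell, in which case its degree is at most $2C^2Ks$. Otherwise we fix a cell $Q(v)$, necessarily large, containing at least $Ks$ of its neighbours.

Two large cells of scales $s,s'$ are {\em linked} if there is a matching of size $K\max(s,s')$ between them. By (D2), the sea lies in one component of the resulting link graph. Call this the {\em main component}, and call the others {\em islands}. Each island lies in a single zone.

\medskip\noindent
{\em Claim.} Every zone is of one of two types:

\noindent (a) it has no island, and its light vertices form a clique, possibly empty;

\noindent (b) it has exactly one island and no light vertex.
\smallskip

Two light vertices of a zone are adjacent by (D3). Let $I$ be the vertex set of an island. By K\"onig's theorem, the edges between a cell of the island and a large cell outside it are covered by fewer than $Ks$ vertices. Let $S$ be the union of these covers and the exceptional vertices of the zone. Then $|S|\le2C^2Ks$, and no edge of $G-S$ leaves $I$.

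Suppose the zone has a second island $I'$, with corresponding set $S'$. Since $4C^2Ks<K^2s\le t$, the sets $I\setminus(S\cup S')$ and $I'\setminus(S\cup S')$ are nonempty and have at most $t$ neighbours each. They do not touch, contrary to (D3). If the zone has a light vertex $v$, then $\{v\}$ and $I\setminus(S\cup N(v))$ give the same contradiction. This proves the claim.

\medskip
We now colour edges with $h$ cycle colours and, for odd $k$, the matching colour. No vertex will ever have more than $k$ coloured edges. A vertex is {\em unused} by a colour if it has no edge of that colour.

\step{Step 1. Passing through the small cuts}

In a zone of type (a), colour a $k$-system at the clique of light vertices, using Lemma~\ref{l:clique}.

In a zone of type (b), Menger's theorem gives $k$ disjoint paths from the island to the other large cells, with all internal vertices exceptional. By (D1) the internal vertices belong to this zone, and the paths end in the main component. Give two paths to each cycle colour. For odd $k$ one path $P$ remains. Its edges split into two matchings, one possibly empty. Both cover all internal vertices, and exactly one covers the end in the island. Give the matching colour to one of them, chosen so that the number of unmatched vertices of the island has the same parity as the number of exceptional vertices $v\notin P$ with $Q(v)$ in the island.

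By (D1), the edges coloured for different zones have no common vertex.

\step{Step 2. Covering the exceptional vertices}

While an exceptional vertex $v$ has degree less than $2$ in a cycle colour, or is unused by the matching colour, give that colour to an uncoloured edge from $v$ to a vertex of $Q(v)$ unused by the colour. Such a vertex $v$ is not light, so $Q(v)$ is defined.

To see that this is possible, note that throughout Steps 1--3 a colour uses at most $6Cs$ vertices of a large cell of scale $s$. At most $2Cs$ are joined in that colour to exceptional vertices, at most $2$ more are ends of the paths in Step 1, and at most $2C$ will be used in Step 3. As $Ks>6Cs+k$, a suitable edge always exists.

Each cycle colour is now a linear forest that contains all exceptional vertices and has all its path ends in large cells. An island contains an even number of these ends: two come from Step 1, and every other path that meets it has length two and both ends in one cell. Hence the main component also contains an even number. For odd $k$, our choice in Step 1 leaves an even number of unmatched vertices in each island. Since $n$ is even, the same is true of the main component.

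\step{Step 3. Connecting the large cells}

Fix a spanning tree in each component of the link graph. Recall that any even set of vertices of a tree is the set of odd-degree vertices of some set of its edges.

For a cycle colour, take the edge set $T$ that corresponds in this way to the cells with an odd number of path ends. Across each tree edge, colour one edge of the linking matching if the tree edge is in $T$, and two otherwise. For the matching colour, take $T$ corresponding to the cells with an odd number of unmatched vertices, and colour one edge across each member of $T$.

Each time we choose an uncoloured edge whose ends are both unused by the colour. Let $s$ be the larger of the two scales. At most $12Cs$ edges of the linking matching have a used end. At most $2k$ are already coloured, namely $k$ in Step 1 and $k$ in this step. As $Ks>12Cs+2k$, the choice is possible.

For each cycle colour, form a multigraph on the large cells with one edge for each path, joining the cells that contain its ends. All its degrees are even. It is connected, since Step 1 joins each island to the main component. It has an edge, since $G$ is not complete. In addition, for odd $k$, every large cell has an even number of unmatched vertices.

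\step{Step 4. Filling in the large cells}

Treat the cycle colours in turn. An Euler circuit of the multigraph pairs the path ends within each large cell, in such a way that joining the paired ends produces a single cycle.

Consider a large cell of scale $s$. It has at most $3Cs$ pairs and at least $K^2s-6Cs$ unused vertices, and each of its vertices has at most $k$ coloured edges. So we can greedily join all pairs but one by uncoloured paths of length two through distinct unused vertices. The last pair and the remaining unused vertices form a set of some size $z\ge2k+3$. The uncoloured edges on this set have minimum degree at least $z-1-k\ge(z+1)/2$. By Ore's theorem~\cite{Ore}, a graph of order $z$ with this minimum degree has a Hamilton path between any two vertices. Use such a path to join the last pair. Doing this in every large cell completes a Hamilton cycle.

For odd $k$, the same degree bound gives an uncoloured Hamilton path on the unmatched vertices of each large cell. Alternate edges of these paths complete the perfect matching.
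\end{proof}

\noindent
{\bf Proof of Theorem~\ref{t:scale}.}
Assume the conclusions of Lemmas~\ref{l:basic} and~\ref{l:touch}, which hold with probability $1-O(n^{-\beta/4})$. Suppose that $r\ge\rho$ and $G(r)$ is $k$-connected, where $k\le\log n$ and $kn$ is even. Since $G(b\rho)$ is $k$-connected and $\cA_k$ is preserved by adding edges, we may assume $r\le b\rho$.

Take the sea and zones of Lemma~\ref{l:zones}, discarding empty cells. Cells induce cliques, and cells with intersecting closures are completely joined because $2\eta\rho\le r$. So (D1) and (D2) hold for a constant $C$, and Lemma~\ref{l:touch} gives (D3). Lemma~\ref{l:build} now applies whenever $k\le(\gamma/K_0)\log n$.
\qed

\medskip\noindent
{\bf Proof of Theorem~\ref{t:main}.}
Put $\rho=a(\log n/n)^{1/d}$, where $a>0$ is a constant with $2\Gamma(4a)^d\le1/2$. By (G1), condition~(\ref{e:mass}) holds with a smaller constant in place of $\alpha$. In view of Theorem~\ref{t:scale}, statement (ii) follows once we show that $G(\rho)$ is very unlikely to be connected.

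Take a maximal set of points at pairwise distances greater than $4\rho$. By (G1) its size $z$ is at least $1/(\Gamma(4\rho)^d)$. The balls of radius $2\rho$ about these points are disjoint, so at least half of them have $\mu$-measure at most $2/z\le(\log n)/(2n)$. Under $\cP_1$, each such ball independently has probability at least $n^{-1/2}/2$ of containing a point in the concentric ball of radius $\rho$ and no point elsewhere. At least two balls do so, except with probability $\exp(-n^{1/2-o(1)})$, and then the graph is disconnected. Conditioning on $|\cP_1|=n$ costs only a factor $O(\sqrt n)$. This proves (ii).

Statement (i) is the case $k=2$, since Hamiltonian graphs are $2$-connected.
\qed

\section{Limits of the theorem}\label{s:examples}

\step{Some lower bound on the measure is needed}

In the Euclidean square, put mass $1/n$ at the centre of an equilateral triangle and divide the rest equally among its corners. With probability tending to $1/(2e)$, exactly two points fall at the centre and every corner is occupied. At the circumradius the graph is then $2$-connected. It is not Hamiltonian, since deleting the two central vertices leaves three components. Mixing in $n^{-2}\vol$ gives an example with full support.

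\step{Connectivity cannot be replaced by minimum degree}

Tile the square, with the $\ell_\infty$ norm, by squares of side $D$, where $nD^2\sim100\log n$. Let $\mu$ be $10^{-4}\vol$ plus equal atoms at the centres of the tiles. A.a.s.\ each atom receives more than $2\log n$ points, so $G(D/2)$ has minimum degree at least $\log n$. A given $3\times3$ block of tiles has no points outside the atoms with probability $n^{-0.09+o(1)}$. By the Poisson argument just used, a.a.s.\ some block has none. Then $G(r)$ is disconnected for every $r<D$.

\step{The order $\log n$ cannot be increased}

Let $k/\log n\to\infty$ and $k=o(n)$. Take the Euclidean unit cube in $\real^3$, centred at the origin, and define $r$ by $nr^3=Dk$ for a large constant $D$. Let $n\mu$ be the sum of the following:
\begin{itemize}
\item atoms of mass $1.1k$ at the origin and $2k$ at $-re_3$;
\item five atoms of mass $k/2$, at $\pm0.9re_1$, $\pm0.9re_2$ and $0.9re_3$;
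\item the background measure $\alpha n\,\vol$;
\item the remaining mass, spread uniformly over the {\em outer region} $\{\Vert x\Vert\ge1.95r\}$.
\end{itemize}
Choose $D$ large and then the constant $\alpha$ small. By Chernoff's bounds, a.a.s.\ the number of points at each atom is asymptotic to its mean, every ball of radius $r/100$ in the outer region has at least $2k$ points, and $B(0,2r)$ has at most $k/100$ background points.

Then $G(r)$ is $k$-connected. Indeed, after deleting fewer than $k$ vertices, the survivors in the outer region remain connected, and every vertex of norm at least $r$ has a neighbour among them. This includes the survivors at $-re_3$. These are adjacent to the survivors at the origin, which are adjacent to all vertices of norm less than $r$.

A $k$-regular spanning subgraph would have at least $(5/4-o(1))k^2$ edges leaving the five atoms. All of them end at the origin or at background points in $B(0,2r)$, and these vertices can receive only $(1.11+o(1))k^2$ edges. So $G(r)$ a.a.s.\ fails to have property $\cA_k$.

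\end{document}
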